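\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\def\H{\mathbb{H}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\V{\mathcal{V}}
\def\Hull{\mathcal{H}}
\def\st{\, | \,}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}

{\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
{\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
}

\title{On the geometry of zero sets of central polynomials\\ over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

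\begin{abstract}
Alon, Chapman and Paran proved that the algebraic hull of a point of $\H^n$ is a product of spheres. They asked over which division rings a polynomial that vanishes at the central zeros of a left ideal must vanish at all of its zeros. We describe the hull over an arbitrary division ring, and we give a necessary and sufficient condition for this property. Among noncommutative division rings of finite dimension over their centers, it holds exactly for the algebras $(-1,-1)_F$ with $F$ formally real and Pythagorean. We also show that this classification fails in infinite dimension, even for locally finite division rings.
\end{abstract}

\section{Introduction}

Let $D$ be a division ring with center $F$, and let $R=D[x_1,\dotsc,x_n]$ be the polynomial ring over $D$ in $n$ central variables. The value of $f=\sum_\alpha c_\alpha x^\alpha$ at a point $v=(a_1,\dotsc,a_n)\in D^n$ is
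$$f(v)=\sum_\alpha c_\alpha a_1^{\alpha_1}\dotsm a_n^{\alpha_n}.$$
A point is \emph{central} if its coordinates commute with one another, and $D^n_c$ denotes the set of central points. We write $\V(I)$ for the set of common zeros of $I\subseteq R$, and $\V_c(I)=\V(I)\cap D^n_c$. The \emph{algebraic hull} $\Hull(v)$ is the intersection of the sets $\V(I)$, where $I$ runs over the left ideals vanishing at $v$.

For the real quaternions the following is known. The first part is due to Alon and Paran \cite{AP24} and, independently, to Gori, Sarfatti and Vlacci \cite{GSV}. The second is the main theorem of Alon, Chapman and Paran \cite{ACP}.

\begin{thm}\label{thm:known}
Let $D=\H$.
\begin{enumerate}
\item For every left ideal $I\subseteq R$, a polynomial vanishing on $\V_c(I)$ vanishes on $\V(I)$.
\item Cut a point $v=(v_0,\dotsc,v_r)$ into as few consecutive central blocks as possible. Then $\Hull(v)=\{v_0\}\times[v_1]\times\dotsb\times[v_r]$, where $[v_i]$ is the orbit of $v_i$ under simultaneous conjugation.
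\end{enumerate}
\end{thm}

We say that $D$ has the \emph{central zeros property in $n$ variables} if part 1 holds for $D[x_1,\dotsc,x_n]$, and that it has the \emph{central zeros property} if this is so for all $n$. In \cite{ACP} the property is shown to fail for a quaternion algebra over a function field in three variables. That paper ends with two questions: whether such an example exists in smaller transcendence degree, and how to characterize the division rings that have the property.

Our first result describes the hull over any division ring. We write $C(a)$ for the centralizer of $a$ in $D$. For subrings $K,L\subseteq D$, we write $KL$ for the set of finite sums of products $kl$ with $k\in K$, $l\in L$. We call $D$ \emph{centrally finite} if $[D:F]<\infty$.

\begin{thm}\label{thm:hull}
Let $D$ be a division ring and let $v=(a_1,\dotsc,a_n)\in D^n$.
\begin{enumerate}
\item The largest left ideal vanishing at $v$ is the kernel of the map
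$$\Phi_v\colon R\to D\otimes_{C(a_1)}D\otimes_{C(a_2)}\dotsb\otimes_{C(a_{n-1})}D,\qquad
cx^\alpha\mapsto c\,a_1^{\alpha_1}\otimes\dotsb\otimes a_n^{\alpha_n},$$
and $\Hull(v)=\V(\ker\Phi_v)$.
\item If $D$ is centrally finite and each $K_i=F[a_i]$ is a maximal subfield, then
$$\Hull(v)=\{(g_1a_1g_1^{-1},\dotsc,g_na_ng_n^{-1})\st g_i\in D^*,\ g_1=1,\ g_i^{-1}g_{i+1}\in K_iK_{i+1}\}.$$
\end{enumerate}
\end{thm}

Part 2 determines every hull over a division algebra of prime degree, and in degree $2$ it gives the product formula of Theorem \ref{thm:known}. That formula holds over no other noncommutative division ring (Corollary \ref{cor:product}). Over an arbitrary $D$ we also compute the hull explicitly when $n=2$, and when the coordinates are separable over $F$.

From this description we obtain a criterion valid for every division ring (Theorem \ref{thm:criterion}): $D$ has the central zeros property if and only if each finitely generated commutative subalgebra has enough specializations into each centralizer $C(a)$. For algebraic division rings, the property depends only on which fields embed in $D$.

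\begin{thm}\label{thm:algebraic}
If $D$ is algebraic over $F$, the following are equivalent:
\begin{enumerate}
\item $D$ has the central zeros property.
\item $D$ has the central zeros property in two variables.
\item There is a Galois extension $\Omega/F$, possibly infinite, such that a finite extension of $F$ embeds in $D$ over $F$ if and only if it embeds in $\Omega$ over $F$.
\end{enumerate}
\end{thm}

In finite dimension we get a complete list. Recall that a field is \emph{Pythagorean} if every sum of squares in it is a square.

\begin{thm}\label{thm:finite}
If $D$ is centrally finite, the following are equivalent:
\begin{enumerate}
\item $D$ has the central zeros property.
\item Every left ideal of $D[x,y]$ that has a zero has a central zero.
\item $D=F$, or $F$ is formally real and Pythagorean and $D\cong(-1,-1)_F$.
\end{enumerate}
\end{thm}

In particular, the property fails for every noncommutative division algebra of finite dimension over $\Q$. Example \ref{ex:Q} shows this failure with a single polynomial over the center, as in \cite{ACP}, which settles the question on transcendence degree. The last step in the proof of Theorem \ref{thm:finite} is a special case of a theorem of Fein and Schacher \cite{FS}.

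The closest classification we know of is a recent theorem of Paran \cite{Par} on a different property, namely that maximal left ideals contract to maximal left ideals in fewer variables. Division rings with that property are called Amitsur--Small rings. The noncommutative centrally finite ones are the algebras $(-1,-1)_F$ with $F$ real closed, so they form a smaller class than ours.

One might expect the list in Theorem \ref{thm:finite} to be complete among all division rings, or at least among the algebraic ones. We shall see that it is not, and that two variables do not suffice in general:
\begin{enumerate}
\item Every centrally finite division algebra over a countable field of characteristic zero embeds in a locally finite division ring with the central zeros property (Theorem \ref{thm:locally_finite}).
\item The free field over an algebraically closed field has the property (Theorem \ref{thm:free}).
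\item Some division ring has the property in two variables but not in three (Proposition \ref{prop:three}).
\end{enumerate}

Section \ref{sec:prelim} restates the property in terms of left ideals. Section \ref{sec:hull} treats the hull, and section \ref{sec:criterion} the general criterion. Theorems \ref{thm:algebraic} and \ref{thm:finite} are proved in section \ref{sec:algebraic}. The examples occupy sections \ref{sec:locally_finite} and \ref{sec:free}.

\section{Preliminaries}\label{sec:prelim}

For $v=(a_1,\dotsc,a_n)\in D^n$ let
$$J_v=\{f\in R\st (x^\alpha f)(v)=0\text{ for all }\alpha\}.$$
Since evaluation is left $D$-linear, $J_v$ is the largest left ideal vanishing at $v$. Hence $\Hull(v)=\V(J_v)$, and $u\in\Hull(v)$ if and only if $J_v\subseteq J_u$.

The next lemma is essentially known; compare \cite[Proposition 6.2]{ACP} and \cite{CV}.

\begin{lemma}\label{lem:basic} We have:
\begin{enumerate}
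\item $x_1-a_1\in J_v$. If a polynomial $p$ in $F[x_i]$ or in $F[x_i,x_{i+1}]$ vanishes at $v$, then $p\in J_v$.
\item If $u=(u_1,\dotsc,u_n)$ is central, then $J_u=\{f\st f(u)=0\}=\sum_iR(x_i-u_i)$. These ideals are exactly the left ideals of codimension one over $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is immediate. For $p$ as in part 1,
$$(x^\alpha p)(v)=a_1^{\alpha_1}\dotsm a_i^{\alpha_i}\,p(v)\,a_{i+1}^{\alpha_{i+1}}\dotsm a_n^{\alpha_n}=0.$$
For central $u$ we have $(x^\alpha f)(u)=f(u)u^\alpha$. Together with $R=D+\sum_iR(x_i-u_i)$, this gives the equalities in part 2. Conversely, a left ideal of codimension one contains $x_i-u_i$ for some $u_i\in D$. Modulo this ideal $x_ix_j\equiv u_ju_i$, so the $u_i$ commute.
\end{proof}

We call the ideals $J_u$, for $u$ central, \emph{point ideals}.

\begin{lemma}\label{lem:reformulation}
$D$ has the central zeros property in $n$ variables if and only if $J_v$ is an intersection of point ideals for every $v\in D^n$.
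\end{lemma}

\begin{proof}
If the property holds, the intersection of the point ideals containing $J_v$ is a left ideal vanishing at $v$, so it equals $J_v$. Conversely, let $v\in\V(I)$ and $J_v=\bigcap_{u\in X}J_u$ with $X\subseteq D^n_c$. Since $I\subseteq J_v$, we have $X\subseteq\V_c(I)$. A polynomial vanishing on $\V_c(I)$ therefore lies in $J_v$.
\end{proof}

\begin{lemma}\label{lem:semisimple}
Let $\mathfrak a$ be an ideal of $F[x_1,\dotsc,x_n]$ whose quotient is a finite product of finite field extensions $E_j$ of $F$, each of which embeds in $D$ over $F$. Then every left ideal of $R$ containing $\mathfrak a$ is an intersection of point ideals.
\end{lemma}

\begin{proof}
We have $R/R\mathfrak a=\prod_jD\otimes_FE_j$, and each factor is simple Artinian. Letting $D$ act on the left and $E_j$ on the right makes $D$ a simple module over the $j$-th factor. Thus $R/R\mathfrak a$ is semisimple, and all of its simple modules have dimension one over $D$. Each of its left ideals is then an intersection of left ideals of codimension one.
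\end{proof}

We write $[b]$ for the conjugacy class of $b\in D$, and $p_b$ for its minimal polynomial over $F$ when $b$ is algebraic. We use two classical facts \cite[\S16]{Lam}: the roots of $p_b$ in $D$ form the class $[b]$, and every polynomial in $D[y]$ vanishing on $[b]$ is a multiple of $p_b$.

\section{The algebraic hull}\label{sec:hull}

We compute $J_v$ by removing one coordinate at a time. Let $n\geq2$, and write $v=(a,w)$, $x'=(x_2,\dotsc,x_n)$ and $C=C(a)$. Fix a basis $(d_j)$ of $D$ as a right vector space over $C$. For $f\in R$, let $f^a\in D[x']$ be obtained by replacing each term $cx_1^kx'^\beta$ with $ca^kx'^\beta$. There is a unique expression
$$f^a=\sum_jd_jf_j,\qquad f_j\in C[x'].$$
The following lemma sharpens the conjugation lemma of \cite[Lemma 4.1]{AP24}.

\begin{lemma}\label{lem:recursion}
We have $f\in J_v$ if and only if $f_j\in J_w$ for all $j$. Consequently,
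\begin{align}\label{eq:recursion}
\Hull(a,w)=\{a\}\times\V(J_w\cap C[x']).
\end{align}
\end{lemma}

\begin{proof}
We have $(x_1^kx'^\beta f)(v)=(x'^\beta f^aa^k)(w)$. Hence $f\in J_v$ if and only if $f^a$ lies in
\begin{align}\label{eq:U}
U=\{g\in D[x']\st ga^k\in J_w\text{ for all }k\geq0\}.
\end{align}
This is a left $D$-space with $Ua\subseteq U$. It is spanned by those nonzero elements whose set of monomials is minimal under inclusion and which have a coefficient equal to $1$. For such an element $g$, the polynomial $ga-ag\in U$ involves fewer monomials, so it is zero and $g\in C[x']$.

Thus $U$ is spanned over $D$ by the left $C$-space $U\cap C[x']=J_w\cap C[x']$. This proves the first claim. The second follows because $x_1-a\in J_v$ and $f(a,w')=\sum_jd_jf_j(w')$ for all $w'$.
\end{proof}

The case of two variables reduces to the description of zero sets in one variable, which goes back to Lam and Leroy \cite{LL}. We include the argument.

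\begin{prop}\label{prop:two}
Let $a,b\in D$ and $W=F[a]C(b)$. If $W$ has finite dimension as a right vector space over $C(b)$, then
$$\Hull(a,b)=\{a\}\times\{tbt^{-1}\st 0\neq t\in W\}.$$
Otherwise $\Hull(a,b)=\{a\}\times D$.
\end{prop}

\begin{proof}
Make $D$ a left $D[y]$-module by $(\sum c_jy^j)\cdot t=\sum c_jtb^j$. This module is simple, and its endomorphisms are the right multiplications by elements of $C(b)$. The left ideal $U$ of (\ref{eq:U}) is the annihilator of $W$, and $\Hull(a,b)=\{a\}\times\V(U)$.

By the Jacobson density theorem, $h\mapsto(h\cdot t_1,\dotsc,h\cdot t_m)$ maps $D[y]$ onto $D^m$ whenever $t_1,\dotsc,t_m$ are independent over $C(b)$. If $W$ is infinite-dimensional, then $U$ has infinite codimension, so $U=0$.

If $\dim W=m$, then $D[y]/U\cong D^m$. For $b'\in\V(U)$, the module $D[y]/J_{b'}$ is a simple quotient of $D^m$, hence isomorphic to $D$. The image $t\neq0$ of $1$ satisfies $(y-b')\cdot t=0$, that is, $b'=tbt^{-1}$. Finally, $h(tbt^{-1})=(h\cdot t)t^{-1}$ for all $t\neq0$, and by density $U\cdot t=0$ if and only if $t\in W$.
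\end{proof}

\begin{customthm}{\ref{thm:hull}}
For every $v\in D^n$ we have $J_v=\ker\Phi_v$. If $D$ is centrally finite and each $K_i=F[a_i]$ is a maximal subfield, then $\Hull(v)$ consists of the points $(g_ia_ig_i^{-1})_i$ with $g_1=1$ and $g_i^{-1}g_{i+1}\in K_iK_{i+1}$ for all $i<n$.
\end{customthm}

\begin{proof}
For $n=1$, the map $\Phi_v$ is evaluation at $v$. For $n\geq2$ we have $\Phi_v(f)=\sum_jd_j\otimes\Phi_w(f_j)$, which is zero if and only if every $\Phi_w(f_j)$ is zero. The first claim follows from Lemma \ref{lem:recursion} by induction.

For the second claim, let $u=(g_ia_ig_i^{-1})_i$ with $g_1=1$, and put $h_i=g_i^{-1}g_{i+1}$. For $f=\sum c_\alpha x^\alpha$,
$$f(u)g_n=\sum_\alpha c_\alpha a_1^{\alpha_1}h_1a_2^{\alpha_2}h_2\dotsm h_{n-1}a_n^{\alpha_n}.$$
The right side is additive in each $h_i$. If $h_i=s_it_{i+1}$ with $s_i\in K_i$ and $t_{i+1}\in K_{i+1}$ for all $i$, it equals $(qf)(v)$. Here $q=\prod_iq_i(x_i)$, where $q_i\in F[x_i]$ satisfies $q_i(a_i)=t_is_i$ and $t_1=s_n=1$. So if $h_i\in K_iK_{i+1}$ for all $i$, then every $f\in J_v$ vanishes at $u$.

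Conversely, let $u\in\Hull(v)$. By Lemma \ref{lem:basic}, $J_v$ contains $x_1-a_1$ and each $p_{a_i}(x_i)$. Hence $u=(g_ia_ig_i^{-1})_i$ for some $g_i$ with $g_1=1$. Fix $i<n$, and let $q\in K_i[y]$ vanish at $a_{i+1}$. Write $q(y)=p(a_i,y)$ with $p\in F[x,y]$. By Lemma \ref{lem:basic}, $p(x_i,x_{i+1})\in J_v$, so this polynomial vanishes at $u$. Conjugating by $g_i^{-1}$ gives $q(h_ia_{i+1}h_i^{-1})=0$.

Since $C(a_i)=K_i$, equation (\ref{eq:recursion}) now shows that $(a_i,h_ia_{i+1}h_i^{-1})\in\Hull(a_i,a_{i+1})$. By Proposition \ref{prop:two}, $h_i\in tK_{i+1}$ for some $t\in K_iK_{i+1}$. Therefore $h_i\in K_iK_{i+1}$.
\end{proof}

A coordinate $a_i\in F$ plays no role. Indeed, $x_i-a_i\in J_v$, and $\Hull(v)$ is obtained by deleting $a_i$, taking the hull, and reinserting $a_i$. In prime degree every element outside $F$ generates a maximal subfield, so the theorem determines all hulls there.

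When the subfields are not maximal, we still have explicit equations for separable points. Suppose that each $a_i$ is separable over $F$, and let $E/F$ be a finite extension splitting all the $p_{a_i}$. Put $D_E=D\otimes_FE$, and evaluate polynomials over $D_E$ by the same rule as before. Let $\Lambda\subseteq E^n$ be the set of tuples $\lambda$ with $p_{a_i}(\lambda_i)=0$ for all $i$. For $\lambda\in\Lambda$, let $e_\lambda\in E[x_1,\dotsc,x_n]$ be the Lagrange polynomial that takes the value $1$ at $\lambda$ and $0$ on the rest of $\Lambda$.

\begin{prop}
In this situation,
$$\Hull(v)=\{u\in[a_1]\times\dotsb\times[a_n]\st e_\lambda(u)\in e_\lambda(v)D_E\text{ for all }\lambda\in\Lambda\}.$$
\end{prop}

\begin{proof}
As above, $\Hull(v)\subseteq\prod_i[a_i]$. For $u$ in this product, $J_u\otimes_FE$ consists of the polynomials $f$ over $D_E$ with $(qf)(u)=0$ for all $q\in E[x_1,\dotsc,x_n]$. Modulo the $p_{a_i}(x_i)$, every such $q$ is an $E$-linear combination of the $e_\lambda$, and $e_\lambda f\equiv f(\lambda)e_\lambda$. Thus
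$$J_u\otimes_FE=\{f\st f(\lambda)e_\lambda(u)=0\text{ for all }\lambda\in\Lambda\}.$$
The values $f(\lambda)\in D_E$ can be prescribed independently. So $J_v\subseteq J_u$ if and only if, for each $\lambda$, the left annihilator of $e_\lambda(v)$ also annihilates $e_\lambda(u)$. As $D_E$ is semisimple, this means that $e_\lambda(u)\in e_\lambda(v)D_E$.
\end{proof}

\begin{cor}\label{cor:product}
The product formula of Theorem \ref{thm:known} holds for all points over $D$ if and only if $D$ is a field or a quaternion algebra over $F$.
\end{cor}

\begin{proof}
The case of a field is trivial. Let $D$ be a quaternion algebra; we may assume that no $a_i$ lies in $F$. If $a_i$ and $a_{i+1}$ commute, then $K_iK_{i+1}=K_{i+1}$ and we may take $g_{i+1}=g_i$. If they do not, then $K_iK_{i+1}=D$ and $g_{i+1}$ is arbitrary. This is the product formula.

Conversely, suppose that $D\neq F$ and that $\Hull(a,b)=\{a\}\times[b]$ whenever $ab\neq ba$. For such a pair, Proposition \ref{prop:two} shows that $F[a]C(b)=D$ and that this space has finite dimension $m$ over $C(b)$. The ideal $U$ in its proof is then two-sided of codimension $m$, so it is generated by a polynomial of degree $m$ in $F[y]$. Thus $b$ is algebraic of degree $m\leq\dim_FF[a]$. By symmetry, $a$ and $b$ have the same degree.

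Since $D$ is not a union of two proper centralizers, all elements outside $F$ have degree $m$. By Jacobson's theorem on algebraic division rings of bounded degree \cite{Jac}, $D$ is centrally finite. It has a separable maximal subfield $K=F[a]$, so $[K:F]=m$.

The set $Y=\{az-za\st z\in D\}$ satisfies $KYK=Y$ and has right dimension $m-1$ over $K$. Suppose that $m\geq3$. As $F$ is infinite, there are infinitely many elements $tat^{-1}$ with $0\neq t\in Y$, so one of them, say $b$, lies outside $K$. Then $ab\neq ba$, but $F[a]C(b)=KtKt^{-1}\subseteq Yt^{-1}\neq D$. Hence $m=2$.
\end{proof}

\section{A criterion for the central zeros property}\label{sec:criterion}

\begin{defi}
Let $C\supseteq F$ be a division subring of $D$ and let $L\subseteq D$ be a commutative $F$-subalgebra. A specialization of $L$ into $C$ is an $F$-algebra homomorphism $\phi\colon L\to C$ for which the map
$$\phi_*\colon CL\to C,\qquad \sum c_il_i\mapsto\sum c_i\phi(l_i)$$
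is well defined. We say that $L$ has enough specializations into $C$ if the kernels of the maps $\phi_*$ intersect in $0$.
\end{defi}

\begin{thm}\label{thm:criterion}
Let $D$ be any division ring and let $n\geq2$. Then $D$ has the central zeros property in $n$ variables if and only if, for every $a\in D$, every commutative $F$-subalgebra generated by at most $n-1$ elements has enough specializations into $C(a)$.
\end{thm}

\begin{proof}
Let $C=C(a)$, $u\in D^{n-1}_c$ and $L=F[u]$. Evaluation at $u$ maps $C[x']$ onto $CL$, with kernel $J_u\cap C[x']$. Let $S(u)$ be the set of points of $C^{n-1}_c$ at which this kernel vanishes. Then $\phi\mapsto\phi(u)$ is a bijection from the specializations of $L$ onto $S(u)$, and $L$ has enough specializations if and only if
\begin{align}\label{eq:enough}
J_u\cap C[x']=\bigcap_{c\in S(u)}J_c\cap C[x'].
\end{align}

Suppose that $D$ has the property in $n$ variables. By (\ref{eq:recursion}), $\V_c(J_{(a,u)})=\{a\}\times S(u)$. A polynomial in the right side of (\ref{eq:enough}) vanishes on this set, hence at $(a,u)$, and so it lies in the left side. The other inclusion holds by the definition of $S(u)$.

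For the converse we use Lemma \ref{lem:reformulation} and induction on $n$; in one variable all points are central. Let $v=(a,w)$. By induction, $J_w=\bigcap_{u\in X}J_u$ for some $X\subseteq D^{n-1}_c$. Put $S=\bigcup_{u\in X}S(u)$. By (\ref{eq:enough}),
$$J_w\cap C[x']=\bigcap_{c\in S}J_c\cap C[x'].$$
Applying Lemma \ref{lem:recursion} to $v$ and to each $(a,c)$, we get $J_v=\bigcap_{c\in S}J_{(a,c)}$. The points $(a,c)$ are central, so this is an intersection of point ideals.
\end{proof}

\section{Algebraic division rings}\label{sec:algebraic}

\begin{lemma}\label{lem:factor}
Suppose that every left ideal of $R=D[x,y]$ with a zero has a central zero. Let $a,b\in D$ be algebraic over $F$. Then every irreducible factor $q$ of $p_b$ over $F(a)$ has a root in $C(a)$.
\end{lemma}

\begin{proof}
The proper left ideal $D[y]q$ contains $p_b$, so $q$ has a root $b'\in D$ by Lemma \ref{lem:semisimple}. The coefficients of $q$ commute with $a$. By Lemma \ref{lem:recursion}, the left ideal $R(x-a)+Rq(y)$ therefore vanishes at $(a,b')$. A central zero of this ideal has the form $(a,c)$ with $c\in C(a)$ and $q(c)=0$.
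\end{proof}

\begin{customthm}{\ref{thm:algebraic}}
If $D$ is algebraic over $F$, the following are equivalent: (1) the central zeros property; (2) the same property in two variables; (3) the finite extensions of $F$ that embed in $D$ are those that embed in some fixed Galois extension $\Omega/F$.
\end{customthm}

\begin{proof}
Clearly (1) implies (2). Assume (2). We first show that every $b\in D$ is separable over $F$. If not, then $p_b=(y-b)^2r$ with $r\in F(b)[y]$. The left ideal $R(x-b)+Rp_b(y)$ vanishes on $\{b\}\times[b]$ by Lemma \ref{lem:basic}. If $(b,c)$ is a central zero of it, then $F(b,c)$ is a field, so $(y-b)r$ vanishes at $c$. By (2), $(y-b)r$ vanishes on all of $[b]$. This is impossible, because its degree is less than that of $p_b$.

Let $\mathcal E$ be the family of finite extensions of $F$, inside a fixed algebraic closure, that embed in $D$. Its members are separable, hence simple, and it is closed under taking conjugates and intermediate fields. A compositum of two members is isomorphic to $F(a)[y]/(q)$ for some $a,b\in D$ and some irreducible factor $q$ of $p_b$ over $F(a)$. The hypothesis of Lemma \ref{lem:factor} follows from (2) with $f=1$, so this compositum embeds in $D$. Hence the union $\Omega$ of $\mathcal E$ is a Galois extension of $F$ whose finite subextensions are exactly the members of $\mathcal E$. This proves (3).

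Assume (3), and let $v=(a_1,\dotsc,a_n)$. Each $p_{a_i}$ splits into distinct linear factors over $\Omega$. The quotient of $F[x_1,\dotsc,x_n]$ by the ideal $\mathfrak a=(p_{a_1}(x_1),\dotsc,p_{a_n}(x_n))$ is thus a finite product of finite subextensions of $\Omega$, all of which embed in $D$. By Lemma \ref{lem:basic}, $\mathfrak a\subseteq J_v$. Lemmas \ref{lem:semisimple} and \ref{lem:reformulation} now give (1).
\end{proof}

\begin{customthm}{\ref{thm:finite}}
If $D$ is centrally finite, the following are equivalent: (1) the central zeros property; (2) every left ideal of $D[x,y]$ with a zero has a central zero; (3) $D=F$, or $F$ is formally real and Pythagorean and $D\cong(-1,-1)_F$.
\end{customthm}

\begin{proof}
Taking $f=1$ shows that (1) implies (2). Suppose that (3) holds and $D\neq F$. The square of a nonzero pure quaternion is then $-s^2$ for some $s\in F^*$. So every subfield properly containing $F$ is isomorphic to $F(\sqrt{-1})$, and Theorem \ref{thm:algebraic} gives (1).

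Assume (2), with $D\neq F$. Let $K=F(a)$ be a separable maximal subfield, so that $C(a)=K$. By Lemma \ref{lem:factor}, $p_b$ splits over $K$ for every $b\in D$. Hence $K/F$ is Galois and all elements of $D$ are separable. Every maximal subfield is therefore simple and embeds in $K$, and by comparing degrees it is $F$-isomorphic to $K$.

At this point (3) follows from \cite{FS}, but the direct argument is short. Let $\sigma\in\Gal(K/F)$ have prime order $\ell$ and fixed field $E$. The centralizer of $E$ is a cyclic division algebra of degree $\ell$ over $E$. It contains an element $z$ that acts on $K$ as $\sigma$ by conjugation, and $\beta=z^\ell\in E$ is not a norm from $K$. The field $E(z)$ is a maximal subfield of $D$, so it is $F$-isomorphic to $K$. Since $K/F$ is normal, the isomorphism can be chosen to fix $E$.

Thus $K=E(\gamma)$ with $\gamma^\ell=\beta$, and $N_{K/E}(\gamma)=(-1)^{\ell-1}\beta$. This forces $\ell=2$ and $\operatorname{char}F\neq2$. The element $\gamma^{-1}z$ also acts as $\sigma$, and its square is $-1$. Repeating the argument with it gives $K=E(\sqrt{-1})$.

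So $\sqrt{-1}\in K$, and every element of prime order in $\Gal(K/F)$ moves it. Therefore $K=F(\sqrt{-1})$ and $D\cong(-1,-1)_F$. Let $\mathrm i,\mathrm j$ be the standard generators. For $r,s\in F$ not both zero,
$$F\big(\sqrt{-(r^2+s^2)}\big)\cong F(r\mathrm i+s\mathrm j)\cong F(\sqrt{-1}),$$
so $r^2+s^2$ is a nonzero square. Hence $F$ is formally real and Pythagorean.
\end{proof}

\begin{ex}\label{ex:Q}
Let $D=(-1,-1)_\Q$ and $p=(x^2+1)^3-2(y^2+2)^3$. By Lemma \ref{lem:basic}, the ideal $Rp$ vanishes at $(\mathrm i,\mathrm i+\mathrm j)$. The coordinates of a central zero would lie in a quadratic field. As $2$ is not a cube there, they would satisfy $x^2=-1$ and $y^2=-2$, which is impossible in a quadratic field. Thus $\V_c(Rp)=\emptyset\neq\V(Rp)$, with a center of transcendence degree $0$.
\end{ex}

\section{A locally finite example}\label{sec:locally_finite}

A division ring is \emph{locally finite} if each finite subset generates a finite-dimensional algebra over the center. We shall construct one that satisfies condition 3 of Theorem \ref{thm:algebraic} with $\Omega$ the algebraic closure of $F$.

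We need the index reduction formula for generalized Severi--Brauer varieties \cite{Bla,MPW}. Let $\Delta$ and $E$ be central simple algebras over a field, let $N=\deg E$, and let $r$ divide $N$. Let $k'$ be the function field of the variety of right ideals of $E$ of reduced dimension $r$. Then $\ind E_{k'}$ divides $r$, and
\begin{align}\label{eq:index}
\ind\Delta_{k'}=\gcd_{1\leq i\leq N}\left(\frac{r}{\gcd(i,r)}\ind(\Delta\otimes E^{\otimes i})\right).
\end{align}
We apply it to a generic crossed product, a standard construction for which we refer to \cite{Sal}.

\begin{prop}\label{prop:step}
Let $A$ be a finite-dimensional central division algebra over a field $k$, and let $M/k$ be a finite Galois extension splitting $A$. There are a finitely generated field extension $k'/k$ and a finite-dimensional central division algebra $A'$ over $k'$ that contains both $A$ and $M$ as $k$-subalgebras.
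\end{prop}

\begin{proof}
Let $G=\Gal(M/k)$, $N=|G|$, $d=\deg A$ and $r=N/d$. Choose an exact sequence $0\to X\to P\to I_G\to0$, where $I_G$ is the augmentation ideal and $P$ is a free $\Z G$-module of finite rank. By dimension shifting, $H^2(G,X)\cong\Z/N$; let $\xi$ be a generator.

The group $G$ acts on the group algebras $M[X]\subseteq M[P]$, through its actions on both $M$ and the lattices, and on their fraction fields. Put $k_1=M(X)^G$ and $k_2=M(P)^G$. Let $\Delta$ be the crossed product of $M(X)/k_1$ defined by $\xi$. It has degree $N$ and contains $M$. Let $\delta$ and $\alpha$ be the Brauer classes of $\Delta$ and $A$ over $k_1$.

\medskip\noindent\emph{Step 1. For all integers $j,l$, the index of $j\delta+l\alpha$ is divisible by $N/\gcd(j,N)$.}
The ring $M[X]$ is a unique factorization domain with unit group $M^*\times X$. So $M(X)^*/(M^*\times X)$ is a permutation module, and its first cohomology group vanishes. Hence
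$$H^2(G,M^*)\oplus H^2(G,X)\to H^2(G,M(X)^*)$$
is injective. The class $\alpha$ comes from the first summand, and $\delta$ from $\xi$. The order of $j\delta+l\alpha$, which divides its index, is therefore divisible by the order of $j\xi$.

\medskip\noindent\emph{Step 2. The index of $j\delta+l\alpha$ is divisible by $\ind A^{\otimes l}$.}
Since $H^2(G,P)=0$, the field $k_2$ splits $\Delta$. The group $G$ permutes a basis of $P$, so it acts semilinearly on the $M$-span of this basis in $M(P)$. By Galois descent the span has a basis of invariants, and so $k_2/k$ is purely transcendental. Over $k_2$, the class $j\delta+l\alpha$ thus has index $\ind A^{\otimes l}$.

\medskip\noindent\emph{Step 3.}
The class $\delta-\alpha$ is split by $M(X)$, so it is represented by an algebra $E$ of degree $N$ over $k_1$. Let $k'$ be as in (\ref{eq:index}). The $i$-th term of that formula is
$$\frac{r}{\gcd(i,r)}\ind\big((i+1)\delta-i\alpha\big).$$
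Let $\ell$ be a prime, and write $m_\ell$ for the $\ell$-part of an integer $m$. If $\ell\mid i$, then $\ell\nmid i+1$, and the term is divisible by $N_\ell$ by Step 1. If $\ell\nmid i$, the first factor is divisible by $r_\ell$. By Step 2 the second is divisible by $(\ind A^{\otimes(-i)})_\ell=d_\ell$. So every term is divisible by $N$, and $A'=\Delta_{k'}$ is a division algebra.

Finally, $E_{k'}$ is Brauer equivalent to an algebra $B$ of degree $r$. The algebras $A'$ and $A_{k'}\otimes B$ have the same class and the same degree, so they are isomorphic. Thus $A'$ contains $A$ as well as $M$.
\end{proof}

\begin{thm}\label{thm:locally_finite}
Let $A$ be a finite-dimensional central division algebra over a countable field $k$ of characteristic zero. Then $A$ embeds in a locally finite division ring $D$ in which every nonconstant polynomial over the center has a root. This ring has the central zeros property. If $\deg A\geq3$, it is not centrally finite.
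\end{thm}

\begin{proof}
We construct division algebras $A=A_0\subseteq A_1\subseteq\dotsb$ with countable centers $k=k_0\subseteq k_1\subseteq\dotsb$, each finite-dimensional over its center. At step $j$ we choose a nonconstant $q_j\in k_j[y]$ and a finite Galois extension of $k_j$ that splits both $q_j$ and $A_j$. Proposition \ref{prop:step} then gives $A_{j+1}$, in which $q_j$ has a root. By countability, we can arrange that every nonconstant polynomial over every $k_j$ is chosen at some step.

Let $D=\bigcup_jA_j$. Its center is $F=\bigcup_jk_j$, and every finite subset lies in one of the finite-dimensional $F$-algebras $A_jF$. Every nonconstant polynomial over $F$ has a root in $D$, so every finite extension of $F$ embeds in $D$. By Theorem \ref{thm:algebraic}, $D$ has the central zeros property. If $\deg A\geq3$, then $[D:F]\geq\dim_F(A\otimes_kF)\geq9$, so $D$ is not centrally finite by Theorem \ref{thm:finite}.
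\end{proof}

\begin{rk}
This $D$ is also an Amitsur--Small ring, so the classification in \cite{Par} does not extend to locally finite division rings either. Indeed, let $\mathfrak m\subseteq R$ be a maximal left ideal. By \cite{AS}, $R/\mathfrak m$ is finite-dimensional over $D$. Each $x_i$ acts on it by a matrix over $D$, which is algebraic over $F$ by local finiteness. The prime ideal $\mathfrak m\cap F[x_1,\dotsc,x_n]$ thus has finite codimension and is maximal. By Lemma \ref{lem:semisimple}, $\mathfrak m$ is a point ideal, and point ideals contract to point ideals.
\end{rk}

\section{Free fields}\label{sec:free}

Let $k$ be a field and $\Gamma$ a nonabelian free group with a bi-invariant total order. The Malcev--Neumann division ring $k((\Gamma))$ consists of the series over $k$ with well-ordered support in $\Gamma$ \cite[\S14]{Lam}. By a theorem of Lewin \cite{Lew}, the division subring generated by $k[\Gamma]$ is the free field. We write $\nu(a)$ for the least element of the support of $a$, with $\nu(0)=\infty$. Recall that the centralizer of any $g\neq1$ in $\Gamma$ is a maximal cyclic subgroup, and that such a subgroup is its own normalizer.

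The first lemma is due to Bergman \cite{Ber}. We give a proof for completeness.

\begin{lemma}\label{lem:bergman}
A nonzero $a\in k((\Gamma))$ has a conjugate supported in the centralizer $H$ of $g=\nu(a)$.
\end{lemma}

\begin{proof}
Suppose not. For a series $q$ with leading term $1$, the element $b=q^{-1}aq$ has the same leading term $\lambda g$ as $a$. Let $h=h(q)>g$ be the least element of its support outside $H$. Put $w=\max(g^{-1}h,hg^{-1})>1$, a strictly increasing function of $h$. The elements $gw$ and $wg$ are distinct, and the smaller of them is $h$.

Consider the ball $B(q)=\{q'\st\nu(q'-q)\geq w\}$. Its elements are $q'=q(1+\epsilon)$, where $\epsilon=\mu w+(\text{terms above }w)$ and $\mu\in k$. For these,
$$q'^{-1}aq'-b=(1+\epsilon)^{-1}(b\epsilon-\epsilon b)=\lambda\mu(gw-wg)+(\text{terms above }h).$$
So $h(q')\geq h(q)$, and hence $B(q')\subseteq B(q)$. For a suitable $\mu$ the term at $h$ cancels, and the inclusion is strict. Thus none of these balls is minimal.

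On the other hand, any chain of such balls has a common point $q$, obtained by joining the initial segments that they prescribe. Then $B(q)$ lies in every ball of the chain. This contradicts Zorn's lemma.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $a,a'\in k((\Gamma))\setminus k$, with centralizers $K,K'$ in $k((\Gamma))$. Then $K$ is conjugate to the field $k((T))$ for some maximal cyclic subgroup $T$. If $K\neq K'$, the multiplication map $K\otimes_kK'\to k((\Gamma))$ is injective.
\end{lemma}

\begin{proof}
Let $S,T$ be maximal cyclic subgroups. Suppose that $\sum_lf_leg_l=0$, where $e\neq0$ and $\sum_lf_l\otimes g_l$ is a nonzero element of $k((S))\otimes_kk((T))$. We claim that $e\in k((S))h$ for some $h\in\Gamma$ with $hTh^{-1}=S$.

The part $e_h$ of $e$ supported on a double coset $ShT$ satisfies the same equation. If $(s,t)\mapsto sht$ is injective, the order of $\Gamma$ induces a translation invariant order on the abelian group $S\times T$. The series supported on $ShT$ are then identified with the field $k((S\times T))$, where the equation reads $(\sum_lf_lg_l)e_h=0$. The first factor is nonzero, so $e_h=0$.

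If the map is not injective, then $S\cap hTh^{-1}\neq1$, and so $hTh^{-1}=S$. All such $h$ lie in a single coset $Sh$, because $S$ is its own normalizer. This proves the claim.

After subtracting its constant term, we may assume that $\nu(a)\neq1$. By Lemma \ref{lem:bergman}, we may also assume that $a\in k((T))$ for some $T$. The claim, with $S=T$ and the tensor $a\otimes1-1\otimes a$, gives $K=k((T))$.

In general, write $K=c\,k((S))\,c^{-1}$ and $K'=c'k((T))\,c'^{-1}$. A nonzero element in the kernel of the multiplication map gives an equation as in the claim, with $e=c^{-1}c'$. Then $e\,k((T))\,e^{-1}=k((S))$, that is, $K=K'$.
\end{proof}

\begin{thm}\label{thm:free}
Let $D$ be a division $k$-subalgebra of $k((\Gamma))$, for example the free field. If $k$ is algebraically closed, then $D$ has the central zeros property. If $k$ is infinite, then $D$ has the property in two variables.
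\end{thm}

\begin{proof}
We may assume that $D$ is noncommutative, so that $F=k$ by Lemma \ref{lem:disjoint}. We verify the criterion of Theorem \ref{thm:criterion}. Let $C=C(a)$, and let $L\subseteq D$ be a finitely generated commutative $k$-subalgebra. If $L\subseteq C$, the inclusion is a specialization, and the induced map $CL\to C$ is the identity.

Otherwise choose $a'\in L\setminus C$. Then $a,a'\notin k$, and in the notation of Lemma \ref{lem:disjoint} we have $C\subseteq K$, $L\subseteq K'$ and $K\neq K'$. So $CL\cong C\otimes_kL$, and every $k$-algebra homomorphism $\phi\colon L\to k$ is a specialization. Write a nonzero element of $CL$ as $\sum c_il_i$, with the $c_i$ independent over $k$ and $l_1\neq0$. It is enough to find $\phi$ with $\phi(l_1)\neq0$.

If $k$ is algebraically closed, such a $\phi$ exists by Hilbert's Nullstellensatz. If $L$ has one generator, it is a polynomial ring, since $k$ is algebraically closed in $k((T))$. In that case $\phi$ exists as soon as $k$ is infinite.
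\end{proof}

\begin{prop}\label{prop:three}
There is a division ring that has the central zeros property in two variables but not in three.
\end{prop}

\begin{proof}
Let $k=\Q$, let $\Gamma$ be free on $s,t$, and let $\Gamma_0$ be the kernel of the exponent sum in $t$. Order $\Gamma$ first by this exponent sum, and then within $\Gamma_0$ by the restriction of a bi-invariant order with $s>1$. Then $\Q((\Gamma))$ is the skew Laurent series ring $E((t;\sigma))$, where $E=\Q((\Gamma_0))$ and $\sigma$ is conjugation by $t$. Let $D$ be the division subring of fractions $P^{-1}Q$ with $P,Q\in E[t;\sigma]$ and $P\neq0$. It has the property in two variables by Theorem \ref{thm:free}.

We claim that $C(t)=\Q(t)$ in $D$. If $c=P^{-1}Q$ commutes with $t$, then $c\in\Q((t))$ by the proof of Lemma \ref{lem:disjoint}. Write $P=\sum e_jP_j$ and $Q=\sum e_jQ_j$, with $P_j,Q_j\in\Q[t]$ and with $e_j\in E$ independent over $\Q$. Comparing coefficients in $Pc=Q$ gives $P_jc=Q_j$ for all $j$, so $c\in\Q(t)$.

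Now let $I=R(x-t)+R(y^3+z^3-1)$ in $R=D[x,y,z]$. By Lemma \ref{lem:basic}, $I$ vanishes at $v=(t,s,(1-s^3)^{1/3})$, where the cube root is taken in $\Q[[s]]\subseteq E$. The central zeros of $I$ correspond to the solutions of $y^3+z^3=1$ in $\Q(t)$. These are constant because the curve has genus one, and by Euler's case of Fermat's theorem they are $(1,0)$ and $(0,1)$. So $yz$ vanishes on $\V_c(I)$, but not at $v$.
\end{proof}

For division rings that are not algebraic over their centers, Theorem \ref{thm:criterion} gives a criterion but not a structural classification. We do not know whether some fixed number of variables, necessarily at least three, is enough to test the central zeros property for all division rings.

\end{document}
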